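\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\les}{\lesssim}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Bog}{\mathcal B}
\newcommand{\KK}{\mathcal K}
\newcommand{\EE}{\mathsf E}

\title[Infinite energy solutions in rough domains]{Global weak solutions of the Navier--Stokes equations for intermittent and self-similar data in rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct global local energy solutions of the three-dimensional Navier--Stokes equations with the no-slip condition, for data of infinite energy, in every unbounded uniform domain. The boundary may be Lipschitz or fractal. The initial energy in a ball of radius $R$ may be $o(R^q)$, where $q\le2$ is any number below an exponent $\kappa(\Om)>1$ determined by the Neumann Laplacian. For exterior domains and for half-spaces with a rough wall, $q=2$ is allowed, as in the flat half-space. No explicit kernel is used: the pressure is controlled through weighted $L^2$ bounds for the Stokes semigroup. On every uniform cone, and on every discretely self-similar uniform domain, we obtain a scaling invariant solution for each locally square integrable scaling invariant datum. We also prove eventual regularity above a paraboloid for data with energy $o(R)$.
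\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the incompressible Navier--Stokes system
\begin{equation}\label{NS}
\partial_t u-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0
\end{equation}
in an unbounded domain $\Om\subsetneq\R^3$, with $u=0$ on $\partial\Om$ and $u(0)=u_0$. When $u_0\in L^2$, the method of Leray \cite{Le} and Hopf \cite{Ho} gives a global weak solution whatever the domain. When the energy is infinite, one works instead with the local energy inequality of \cite{CKN}. That inequality contains the pressure, and so the existence theory has been tied to domains in which the pressure can be computed.

In $\R^3$ the theory was started by Lemari\'e-Rieusset \cite{LR} for decaying uniformly locally square integrable data. It was extended in \cite{BK,BKT,FL} to intermittent data, which may grow at infinity as long as $\int_{B_R}|u_0|^2=o(R^2)$. The half-space was treated by Maekawa, Miura and Prange \cite{MMP} in the first setting and by Bradshaw, Kukavica and O\.za\'nski \cite{BKO} in the second. Both papers rest on an explicit kernel for the Stokes pressure, and it is pointed out in \cite{MMP} that such formulas are special to the flat boundary. In smooth exterior domains there are results under Lebesgue-type hypotheses on $u_0$ or $\nabla u_0$ \cite{MS,Pa}. For finite energy, suitable solutions were constructed in uniformly $C^2$ domains in \cite{FKS} and in some less regular bounded domains in \cite{Br}.

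Our aim is a theory for intermittent data that needs neither a kernel nor any smoothness of the boundary. Write $d(x)=\operatorname{dist}(x,\partial\Om)$. Throughout, $\Om$ is unbounded and \emph{uniform}: there is $L\ge1$ such that any $x,y\in\Om$ are joined by a curve $\gamma\colon[0,l]\to\Om$, parametrized by arclength, with
\begin{equation}\label{unif}
l\le L|x-y|,\qquad d(\gamma(s))\ge L^{-1}\min\{s,l-s\}.
\end{equation}
Examples are the region above any Lipschitz graph, the exterior of a Lipschitz obstacle, cones over Lipschitz subdomains of the sphere, and images of a half-space under quasiconformal maps of $\R^3$. The last class contains domains with fractal boundary. Slabs and pipes are not uniform.

The obstacle is the pressure. In this generality the Stokes operator has no $W^{2,p}$ theory. To test $p$ against a function $g$, one solves $\nabla\cdot z=g$ and must then control $\ip{\partial_tu}{z}$. Duhamel's formula reduces this to the field $Ae^{-\tau A}Pz$, where $P$ is the Helmholtz projection and $A$ is the Stokes operator. We need this field to decay at infinity, to satisfy a subcritical Morrey bound around every point, and to be integrable at $\tau=0$. All three properties come from $L^2$ estimates with weights that have two poles. At distances much larger than $\sqrt\tau$, a distant disturbance produces a potential flow outside a thin boundary layer. For this reason the geometry enters only through the scalar Neumann problem.

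Functions on $\Om$ are extended by zero, $B_R=B_R(0)$, and $\ip\cdot\cdot$ and $\|\cdot\|$ refer to $L^2(\Om)$. We call $h\in H^1(\Om\cap B)$ \emph{Neumann-harmonic} in a ball $B$ if $\ip{\nabla h}{\nabla\phi}=0$ for all $\phi\in H^1(\Om)$ supported in $B$. Let $\kappa(\Om)$ be the supremum of those $\kappa\le3$ for which there is $C$ with
\begin{equation}\label{kappa}
\int_{\Om\cap B_\rho(x)}|\nabla h|^2\le C\Bigl(\frac\rho R\Bigr)^{\kappa}\int_{\Om\cap B_R(x)}|\nabla h|^2
\end{equation}
whenever $x\in\R^3$, $1\le\rho\le R$, and $h$ is Neumann-harmonic in $B_R(x)$. Only large scales appear in this definition.

\begin{Proposition}\label{P:kappa}
One always has $\kappa(\Om)>1$. If $\R^3\setminus\Om$ is bounded, or if $\Om$ contains a half-space and is contained in a half-space, then $\kappa(\Om)=3$.
\end{Proposition}

We call $q$ \emph{admissible} if $1<q\le2$ and $q<\kappa(\Om)$. For such $q$ and a time interval $I$, set
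\begin{gather*}
[f]_{x,r}^2=\sup_{\rho\ge r}\rho^{-q}\int_{B_\rho(x)}|f|^2,\qquad
Y_u(x,r,I)=\sup_{\rho\ge r}\rho^{-q}E_u(x,\rho,I),\\
E_u(x,\rho,I)=\esssup_{t\in I}\int_{B_\rho(x)}|u(t)|^2+\int_I\int_{B_\rho(x)}|\nabla u|^2 .
\end{gather*}
We abbreviate $[f]_r=[f]_{0,r}$ and $Y_u(r,T)=Y_u(0,r,(0,T))$.

\begin{Definition}\label{D:data}
A field $f$ on $\Om$, square integrable on bounded sets, is \emph{solenoidal} if $\ip f{\nabla\phi}=0$ for all $\phi\in H^1(\Om)$ with bounded support. The space $\mathring M^q(\Om)$ consists of the solenoidal fields with $\int_{B_R}|f|^2=o(R^q)$ as $R\to\infty$.
\end{Definition}

\begin{Definition}[Local energy solutions]\label{D:sol}
Let $q$ be admissible. A pair $(u,p)$ is a local energy solution with datum $u_0$ if:
\begin{enumerate}
\item $Y_u(1,T)<\infty$ for all $T$, and $\phi u(t)\in H^1_0(\Om)$ for a.e.\ $t$ and all $\phi\in C_c^\infty(\R^3)$;
\item $p\in L^1(0,T;L^2(\Om\cap B_R))$ for all $T,R$, and \eqref{NS} holds in distributions on $\Om\times(0,\infty)$;
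\item $u$ is weakly continuous from $[0,\infty)$ to $L^2(B_R)$ for all $R$, and $u(0)=u_0$;
\item for all nonnegative $\phi\in C_c^\infty(\R^3\times[0,\infty))$,
\begin{equation}\label{LEI}
2\iint|\nabla u|^2\phi\le\int|u_0|^2\phi(0)+\iint|u|^2(\partial_t\phi+\Delta\phi)+\iint(|u|^2u+2pu)\cdot\nabla\phi;
\end{equation}
\item for $0\le t_1<t$ and every field $z\in C_c^\infty(\Om)$,
\begin{equation}\label{Duh}
\ip{u(t)}z=\ip{u(t_1)}{e^{-(t-t_1)A}Pz}-\int_{t_1}^t\ip{(u\cdot\nabla u)(t')}{e^{-(t-t')A}Pz}\,dt'.
\end{equation}
\end{enumerate}
\end{Definition}

The test functions in (4) need not vanish on $\partial\Om$. Conditions (3) and (4) imply $u(t)\to u_0$ strongly in $L^2(B_R)$ as $t\to0$. Condition (5) takes the place of the local pressure expansion of \cite{BKO}: it excludes flows driven by a pressure at infinity. The integrals in it converge absolutely by Lemmas~\ref{L:kernel} and~\ref{L:tri}.

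\begin{Theorem}[Global existence]\label{T:ex}
Let $\Om$ be an unbounded uniform domain and let $q$ be admissible. Every $u_0\in\mathring M^q(\Om)$ is the datum of a local energy solution on $\Om\times(0,\infty)$.
\end{Theorem}

By Proposition~\ref{P:kappa}, we may take $q=2$ in exterior domains and above rough walls. The space $\mathring M^2(\R^3_+)$ contains the data of \cite{BKO}, so the growth allowed there survives any uniform roughening of the wall at bounded scales. In an arbitrary uniform domain the theorem covers all solenoidal data with energy $O(R)$, in particular those in $L^2+L^{3,\infty}$. We know of no earlier existence theorem for intermittent data in a domain with a curved boundary.

The theorem has limits. It does not pass the rate $R^2$, so general bounded data are not covered. When $\kappa(\Om)\le2$, we do not know whether the condition $q<\kappa(\Om)$ is necessary.

The estimates behind Theorem~\ref{T:ex} also give an a priori bound and a stability statement.

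\begin{Theorem}[A priori bound]\label{T:ap}
There are $c,C>0$, depending on $\Om$ and $q$, such that every local energy solution satisfies $Y_u(r,T)\le C[u_0]_r^2$ whenever
\begin{equation}\label{adm}
1\le T\le c\min\bigl\{r^2,\,[u_0]_r^{-4/(q-1)}\bigr\}.
\end{equation}
\end{Theorem}

For $u_0\in\mathring M^q$ we have $[u_0]_r\to0$, so every $T\ge1$ satisfies \eqref{adm} for large $r$.

\begin{Theorem}[Stability]\label{T:st}
Let $u_0\in\mathring M^q(\Om)$, and let $u_n$ be local energy solutions whose data satisfy $[u_{0,n}-u_0]_1\to0$. Then a subsequence converges in $L^3_\loc(\R^3\times[0,\infty))$ to a local energy solution with datum $u_0$.
\end{Theorem}

Large self-similar solutions in $\R^3$ were found by Jia and \v Sver\'ak \cite{JS}, and the data were later taken in $L^2_\loc$, also in the discretely self-similar case \cite{CW,BT2,FL}. For the half-space see \cite{KT,BT1,BKO}. The question makes sense on any domain invariant under a dilation. Scaling invariant data have energy $O(R)$, and $\kappa(\Om)>1$, so no condition on the shape of the domain is needed.

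\begin{Theorem}[Self-similar solutions]\label{T:ss}
Let $G\ne\{1\}$ be a multiplicative subgroup of $(0,\infty)$, and let $\Om$ be a uniform domain with $\lambda\Om=\Om$ for $\lambda\in G$. Let $u_0$ be solenoidal with $\lambda u_0(\lambda x)=u_0(x)$ for $\lambda\in G$. Then there is a local energy solution with datum $u_0$ such that $\lambda u(\lambda x,\lambda^2t)=u(x,t)$ for all $\lambda\in G$.
\end{Theorem}

The choice $G=(0,\infty)$ gives self-similar solutions on cones, and $G=\lambda^{\mathbb Z}$ gives discretely self-similar ones. Our last result is the counterpart of the eventual regularity theorem of \cite{BKO}.

\begin{Theorem}[Eventual regularity]\label{T:ev}
There are $\gamma,C>0$, depending only on $L$, with the following property. Let $u$ be a local energy solution with $\int_{B_R}|u_0|^2=o(R)$, and let $\epsilon_0>0$. Then there is $M$ such that, for $x\in\overline\Om$ and $t\ge\epsilon_0|x|^2+M$,
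\begin{equation}\label{ev1}
E_u\bigl(x,\rho,(t-\rho^2,t)\bigr)\le C\rho\,(\rho/\sqrt t)^{\gamma},\qquad 0<\rho\le\sqrt t .
\end{equation}
If moreover $x\in\Om$, then $u(t)$ is smooth near $x$ and
\begin{equation}\label{ev2}
|u(x,t)|\le Ct^{-1/2}\max\{1,\sqrt t/d(x)\}^{1-\gamma/5}.
\end{equation}
\end{Theorem}

Both bounds are subcritical up to the boundary. We do not claim that $u$ is bounded there.

Several ideas are borrowed. The norms $Y_u$ and the use of large scales to reach large times come from \cite{BK,BKT,BKO}. The fixed point argument with a mollifier of width proportional to $\sqrt t$ follows \cite{CW,FL}. The closest linear results we know are Shen's $L^p$ resolvent bounds in Lipschitz domains \cite{Sh} and Tolksdorf's Morrey and off-diagonal bounds for Stokes operators with rough coefficients on $\R^d$ \cite{To}. Lemma~\ref{L:app} is a weighted relative of the description of fractional powers of $A$ in \cite{MM}. Bogovskii operators and Gehring's lemma were used for steady flows over non-Lipschitz walls in \cite{HPZ}.

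Section~\ref{S:lin} proves the weighted bounds for the Stokes semigroup, and Section~\ref{S:p} derives the pressure estimate from them. Theorems~\ref{T:ap} and~\ref{T:st} are proved in Sections~\ref{S:ap} and~\ref{S:st}. Section~\ref{S:ex} contains the construction for Theorems~\ref{T:ex} and~\ref{T:ss}, and Section~\ref{S:ev} treats Theorem~\ref{T:ev}.

\section{Weighted estimates for the Stokes semigroup}\label{S:lin}

\subsection{The domain and the Neumann problem}

\begin{Lemma}\label{L:geo}
There are $K\ge2$ and $\eta_0,C>0$, depending only on $L$, such that the following holds for every ball $B$ of radius $r$ that meets $\Om$.
\begin{enumerate}
\item[(i)] There is a domain $D_B$ with $\Om\cap B\subset D_B\subset\Om\cap KB$ on which $\|h-h_{D_B}\|_{L^2}\le C\|\nabla h\|_{L^{6/5}}$, where $h_{D_B}$ is the mean.
\item[(ii)] There is a linear map $\Bog_B$ from the mean-zero functions in $L^2(D_B)$ to $H^1_0(D_B)^3$ with $\nabla\cdot\Bog_Bg=g$ and $r^{-1}\|\Bog_Bg\|+\|\nabla\Bog_Bg\|\le C\|g\|$.
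\item[(iii)] $|\{\xi\in\Om\cap B:d(\xi)<\delta\}|\le C(\delta/r)^{\eta_0}r^3$ for all $\delta>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Join a point of $\Om\cap B$ to a point of $\Om$ at distance $r$ from it by a curve satisfying \eqref{unif}. The midpoint $x_B$ lies in $(1+L)B$ and has $d(x_B)\ge r/(2L)$. For $y\in\Om\cap B$, let $\gamma_y$ be a curve as in \eqref{unif} from $y$ to $x_B$. Its length is $\les r$, and $d(\gamma_y(s))\gtrsim s$ along its whole length, because $d(x_B)\gtrsim r$.

Let $D_B$ be the union of the balls with centers $\gamma_y(s)$ and radii $\frac12\min\{d(\gamma_y(s)),r\}$. Any point of $D_B$ is joined to $x_B$ by a segment followed by a piece of some $\gamma_y$. Along this path the distance to $\partial D_B$ is at least a fixed multiple of the length travelled. Thus $D_B$ is a John domain with constant depending only on $L$. The inequality in (i) and the operator in (ii) are available on John domains, with constants depending only on the John constant, by \cite{Bo} and \cite{ADM}. The existence of $x_B$ at all scales shows that $\partial\Om$ is porous, which gives (iii) \cite[Theorem~5.2]{Lu}.
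\end{proof}

Let $H$ be the space of solenoidal fields in $L^2(\Om)$. If $\nabla h\in L^2(\Om)$, then $h\in H^1(\Om\cap B)$ for every ball, by (i). Testing $v\in H$ with a cut-off of $h-h_{D_{B_{2R}}}$ at radius $R$ and letting $R\to\infty$ gives $\ip v{\nabla h}=0$. So $H$ is the orthogonal complement of the gradients, that is, the usual space $L^2_\sigma(\Om)$. Let $P$ be the orthogonal projection onto $H$, and let $V=\{v\in H^1_0(\Om)^3:\nabla\cdot v=0\}$, a dense subspace of $H$. The Stokes operator $A$ is the self-adjoint operator on $H$ defined by the form $\ip{\nabla v}{\nabla\phi}$ on $V$.

\begin{Lemma}\label{L:neu}
There are $p_0\in(2,6)$ and $\kappa_1>1$, depending only on $L$, with the following property. Let $B$ have radius $R$, and suppose $\ip{\nabla h-z}{\nabla\phi}=0$ for all $\phi\in H^1(\Om)$ supported in $B$. Then
\begin{equation}\label{Meyers}
\|\nabla h\|_{L^{p_0}(\frac12B)}\les R^{3/p_0-3/2}\|\nabla h\|_{L^2(B)}+\|z\|_{L^{p_0}(B)} .
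\end{equation}
If $z=0$, then \eqref{kappa} holds with $\kappa=\kappa_1$ for all $0<\rho\le R$. The constants depend only on $L$.
\end{Lemma}

\begin{proof}
Let $B'$ have radius $r$, with $2KB'\subset B$. Test with $\zeta^2(h-h_{D_{2B'}})$, where $\zeta$ is a cut-off between $B'$ and $2B'$, and use Lemma~\ref{L:geo}(i). This gives
\[
\|\nabla h\|_{L^2(B')}\les r^{-1}\|\nabla h\|_{L^{6/5}(2KB')}+\|z\|_{L^2(2B')}.
\]
Gehring's lemma \cite[Chapter~V]{Gi}, applied to $|\nabla h|$ extended by zero, yields \eqref{Meyers}.

Lebesgue measure on $\Om$ is doubling and supports a Poincar\'e inequality, by Lemma~\ref{L:geo}. Hence the De Giorgi--Moser theory applies to the Neumann problem \cite{GS}. For $z=0$ it gives $\operatorname{osc}_{\Om\cap B_\rho(x)}h\les(\rho/R)^\alpha R^{-1/2}\|\nabla h\|_{L^2(B)}$, where $x$ is the center of $B$, $\rho/R$ is small, and $\alpha=\alpha(L)>0$. Caccioppoli's inequality then gives \eqref{kappa} with $\kappa_1=1+2\alpha$.
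\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:kappa}]
Lemma~\ref{L:neu} gives the first claim. For the second, rigid motions and dilations do not change $\kappa(\Om)$. So we may assume that either $\R^3\setminus\Om\subset B_1$, or $\{x_3>0\}\subset\Om\subset\{x_3>-1\}$. In balls that miss $\partial\Om$, \eqref{kappa} holds with $\kappa=3$. It therefore suffices to consider balls centered at the origin in the first case, and on $\{x_3=0\}$ in the second.

Let $h$ be Neumann-harmonic in such a ball $B$ of radius $R\ge4$. The field $g=\nabla h$, extended by zero, is divergence-free in $B$. Put $S=B_2$ in the first case and $S=\{|x_3|<1\}$ in the second. By \eqref{Meyers} and H\"older's inequality,
\[
\|g\|_{L^2(S\cap\frac12B)}^2\les R^{-\delta}\|g\|_{L^2(B)}^2,\qquad \delta=1-2/p_0 .
\]
In the first case let $\tilde g=g$ and $\tilde h=\zeta(h-h_{B_2\setminus B_1})$, where $\zeta=0$ on $B_1$ and $\zeta=1$ off $B_2$. In the second let $\tilde h$ be the even reflection of $h|_{x_3>0}$, and let $\tilde g(x)=g(x)+(g_1,g_2,-g_3)(x_1,x_2,-x_3)$. In both cases $\tilde g$ is divergence-free and $\|\nabla\tilde h-\tilde g\|_{L^2(\frac12B)}\les\|g\|_{L^2(S\cap\frac12B)}$. Comparing $\tilde h$ with the harmonic function that agrees with it on $\partial(\frac12B)$, we get
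\[
\int_{\theta B}|g|^2\le C(\theta^3+R^{-\delta})\int_B|g|^2,\qquad 0<\theta<\tfrac14 .
\]
Given $\kappa<3$, choose $\theta$ with $2C\theta^3\le\theta^\kappa$, and iterate while $R^{-\delta}\le\theta^3$. This proves \eqref{kappa}.
\end{proof}

\subsection{Weights with two poles}

Fix an admissible $q$ and exponents
\[
1<\kappa_0<\min\{q,\kappa_1\},\qquad q<\kappa<\kappa(\Om),
\]
and set $\omega(s)=\max\{s^{\kappa_0},s^\kappa\}$. We use Lemma~\ref{L:neu} below scale one and \eqref{kappa} above it. This gives $\eta>0$ such that every $h$ that is Neumann-harmonic in $B_R(x)$ satisfies
\begin{equation}\label{decay}
\|\nabla h\|_{L^2(B_\rho(x))}^2\le C\Bigl(\frac\rho R\Bigr)^{2\eta}\frac{\omega(\rho)}{\omega(R)}\|\nabla h\|_{L^2(B_R(x))}^2,\qquad0<\rho\le R.
\end{equation}
From now on, constants depend only on $L$, on the exponents, and on the constants in \eqref{decay}. If $\kappa<\kappa_1$, they depend only on $L$ and the exponents.

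A \emph{weight of scale $\rho$} is a positive multiple of
\[
W(\xi)=\frac{\omega(r_1+|\xi-x_1|)}{\omega(r_2+|\xi-x_2|)},\qquad x_1,x_2\in\R^3,\quad\min\{r_1,r_2\}=\rho>0 .
\]
Such a weight is bounded above and below, and $|\nabla W|\les W/\rho$. Its reciprocal is again a weight of scale $\rho$. Write $\|f\|_W^2=\int_\Om|f|^2W$. The estimates below are uniform over all these weights.

\begin{Lemma}\label{L:P}
We have $\|Pf\|_W\les\|f\|_W$.
\end{Lemma}

\begin{proof}
Put $R=r_1+r_2+|x_1-x_2|$ and $s_i(\xi)=r_i+|\xi-x_i|$, so that $s_1+s_2\ge R$ and $|s_1-s_2|\le R$. For $n\ge3$ let $U_n=\{2^{-n-1}R<s_1\le2^{-n}R\}$, and define $U_{-n}$ in the same way with $s_2$. These sets are disjoint. Let $U_0$ be the rest of $\R^3$. On $U_n$ we have $W\approx W_n$, where $W_n=\omega(2^{-n}R)/\omega(R)$ and $W_{-n}=1/W_n$ for $n\ge0$.

If $f$ vanishes on the ball $\{s_i<t'\}$, then $Pf$ is the gradient of a Neumann-harmonic function there. So for $t\le t'/2$, \eqref{decay} gives
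\begin{equation}\label{off}
\|Pf\|_{L^2(\{s_i\le t\})}\les(t/t')^\eta\bigl(\omega(t)/\omega(t')\bigr)^{1/2}\|Pf\|_{L^2(\{s_i<t'\})}.
\end{equation}
We claim that the operator norms on $L^2$ satisfy
\[
\|1_{U_n}P1_{U_k}\|=\|1_{U_k}P1_{U_n}\|\les2^{-\eta(n-k)}(W_n/W_k)^{1/2},\qquad n\ge k .
\]
This is trivial for $n-k\le4$. Otherwise it follows from \eqref{off} with $i=1$ if $k\ge0$, and with $i=2$ if $n\le0$. If $n>0>k$, put $U=\{s_1<R/4\}$, which is disjoint from $\{s_2<R/4\}$. Then \eqref{off} gives both $\|1_{U_n}P1_{U_k}\|\les2^{-\eta n}W_n^{1/2}\|1_UP1_{U_k}\|$ and $\|1_{U_k}P1_U\|\les2^{\eta k}W_k^{-1/2}$. The claim follows.

Since $W_n$ decreases in $n$, we obtain $W_n^{1/2}\|1_{U_n}P1_{U_k}\|W_k^{-1/2}\les2^{-\eta|n-k|}$ for all $n,k$. Schur's test completes the proof.
\end{proof}

The field $Pz$ does not satisfy the no-slip condition. The next lemma restores it inside a layer of width $\delta$, at a cost that is a power of $\delta$.

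\begin{Lemma}\label{L:app}
There is $\sigma\in(0,1)$ with the following property. If $W$ has scale $\rho$, $0<\delta\le\rho$, and $z\in H^1_0(\Om)^3$, then there is $y\in V$ with
\[
\|Pz-y\|_W+\delta\|\nabla y\|_W\les(\delta/\rho)^\sigma\bigl(\|z\|_W+\rho\|\nabla z\|_W\bigr).
\]
\end{Lemma}

\begin{proof}
Write $v=Pz=z-\nabla h$, $N_z=\|z\|_W+\rho\|\nabla z\|_W$, and $S=\{d<2\delta\}$. Let $B$ be a ball of radius $\rho$. By H\"older's inequality, Lemma~\ref{L:geo}(iii), \eqref{Meyers} and the Sobolev inequality,
\[
\|v\|_{L^2(S\cap B)}\les(\delta/\rho)^\sigma\bigl(\|v\|_{L^2(2B)}+\|z\|_{L^2(2B)}+\rho\|\nabla z\|_{L^2(2B)}\bigr)
\]
for any $0<\sigma\le\eta_0(\frac12-\frac1{p_0})$. The weight is comparable to a constant on $2B$. Summing over a cover with bounded overlap and using Lemma~\ref{L:P}, we get
\begin{equation}\label{layer}
\|1_Sv\|_W\les(\delta/\rho)^\sigma N_z .
\end{equation}

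Let $\{\theta_j\}$ be a smooth partition of unity on $\R^3$, subordinate to balls $B^j$ of radius $\delta$ with bounded overlap, with $|\nabla\theta_j|\les1/\delta$. Let $J$ index the balls that meet $\partial\Om$, and put $\zeta=1-\sum_{j\in J}\theta_j$. Each function $\nabla\theta_j\cdot v$ has mean zero, because $v\in H$. Define
\[
y=\zeta v+\sum_{j\in J}\Bog_{B^j}(\nabla\theta_j\cdot v).
\]
Then $\nabla\cdot y=0$. Call the sum $y'$. By Lemma~\ref{L:geo}(ii), $\|y'\|_W+\delta\|\nabla y'\|_W\les\|1_Sv\|_W$. Also $\|v-\zeta v\|_W\le\|1_Sv\|_W$.

The field $F=W^{1/2}\zeta v$ vanishes near $\partial\Om$, and inside $\Om$ we have $\nabla\cdot v=0$ and $\nabla\times v=\nabla\times z$. The identity $\|\nabla F\|^2=\|\nabla\cdot F\|^2+\|\nabla\times F\|^2$ on $\R^3$ therefore shows that $\zeta v\in H^1_0(\Om)^3$, with
\[
\|\nabla(\zeta v)\|_W\les\|\nabla z\|_W+\rho^{-1}\|v\|_W+\delta^{-1}\|1_Sv\|_W .
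\]
The lemma now follows from \eqref{layer}.
\end{proof}

We decrease $\sigma$, if necessary, so that $\nu:=\kappa_0-2\sigma>1$.

\begin{Lemma}\label{L:sg}
Let $W$ have scale $\rho$ and let $0<\tau\le\rho^2$. For $f\in L^2(\Om)^3$,
\begin{equation}\label{sg1}
\|e^{-\tau A}Pf\|_W+\sqrt\tau\,\|\nabla e^{-\tau A}Pf\|_W+\tau\|Ae^{-\tau A}Pf\|_W\les\|f\|_W .
\end{equation}
For $z\in H^1_0(\Om)^3$ and $Z(\tau)=Ae^{-\tau A}Pz$,
\begin{equation}\label{sg2}
\|Z(\tau)\|_W+\sqrt\tau\,\|\nabla Z(\tau)\|_W\les\tau^{-1}(\sqrt\tau/\rho)^\sigma\bigl(\|z\|_W+\rho\|\nabla z\|_W\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{L:P} we may assume $f\in H$. We work with complex-valued fields. Let $|\arg\lambda|\le3\pi/4$, $\delta=|\lambda|^{-1/2}\le\rho$, and $v=(\lambda+A)^{-1}f$.

Take a partition of unity $\{\theta_j\}$ as above, now with balls $B^j$ of radius $\rho$, and put $z=\sum_j\Bog_{B^j}(\nabla(\theta_jW)\cdot v)$. Each argument has mean zero. Then $\nabla\cdot z=\nabla\cdot(Wv)$ and $\|z\|_{1/W}+\rho\|\nabla z\|_{1/W}\les\|v\|_W$. Lemma~\ref{L:app}, applied with the weight $1/W$, gives $y\in V$ with
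\[
\|Pz-y\|_{1/W}+\delta\|\nabla y\|_{1/W}\les\epsilon\|v\|_W,\qquad\epsilon=(\delta/\rho)^\sigma .
\]
Test the resolvent equation with $Wv-z+y\in V$. Since $\lambda v-f\in H$, we may replace $z$ by $Pz$ when pairing with it. Thus
\[
\lambda\|v\|_W^2+\|\nabla v\|_W^2=\ip f{Wv}+\ip{\lambda v-f}{Pz-y}-\ip{\nabla v}{v\otimes\nabla W-\nabla z+\nabla y}.
\]
With $X=\delta^{-1}\|v\|_W+\|\nabla v\|_W$, this gives $X^2\les\delta\|f\|_WX+\epsilon X^2$. Hence there is a constant $\Lambda\ge1$ such that
\[
|\lambda|\,\|v\|_W+|\lambda|^{1/2}\|\nabla v\|_W\les\|f\|_W\qquad\text{if }|\lambda|\rho^2\ge\Lambda .
\]
Now \eqref{sg1} follows from the Cauchy integral for the semigroup, taken over the boundary of $\{|\arg\lambda|<3\pi/4\}\cup\{|\lambda|<\Lambda/\tau\}$ shifted to the standard keyhole: the two rays $|\arg\lambda|=3\pi/4$, $|\lambda|\ge\Lambda/\tau$, joined by the arc $|\lambda|=\Lambda/\tau$, $|\arg\lambda|\le3\pi/4$.

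For $y\in V$ we have $\ip{Ae^{-\tau A}y}f=\ip{\nabla y}{\nabla e^{-\tau A}Pf}$. So \eqref{sg1} for the weight $1/W$ gives $\|Ae^{-\tau A}y\|_W\les\tau^{-1/2}\|\nabla y\|_W$. Given $z$, write $Pz=(Pz-y)+y$, with $y$ from Lemma~\ref{L:app} for $\delta=\sqrt\tau$. This gives the bound on $Z$ in \eqref{sg2}. The bound on $\nabla Z$ follows from $Z(\tau)=e^{-\tau A/2}Z(\tau/2)$.
\end{proof}

\section{Pressure formula and estimates}\label{S:p}

It is convenient to allow a general transporting field. A \emph{drift} is a divergence-free field $b$ on $\R^3\times(0,\infty)$ with $Y_b(1,T)<\infty$ for all $T$. A \emph{$b$-solution} is defined as in Definition~\ref{D:sol}, with $u\cdot\nabla u$ replaced by $N=b\cdot\nabla u$ and $|u|^2u$ replaced by $|u|^2b$. A local energy solution $u$ is thus a $u$-solution.

In this section we fix $x\in\R^3$, $r\ge1$, and $I=(t_1,t_1+\ell^2)$ with $t_1\ge0$ and $0<\ell\le r$. We write $Y_u=Y_u(x,r,I)$ and set
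\begin{equation}\label{Theta}
\vartheta(\ell)=\max\{\ell^{\kappa_0-1},\ell^{q-1}\},\qquad\Theta=\bigl(\vartheta(\ell)\,Y_b(x,r,I)\bigr)^{1/2}.
\end{equation}
Put $\epsilon=(\nu-1)/2\in(0,\frac12)$, and fix $s>1$ with $s\le2/(2-\epsilon)$ and $s(1-\sigma/2)<1$. The main estimate is the following.

\begin{Proposition}\label{P:p}
Let $(u,p)$ satisfy the conditions for a $b$-solution, except possibly (4). Then there is a function $\bar p(t)$ such that
\begin{equation}\label{pest}
\ell^{2-2/s}\|p-\bar p\|_{L^s(I;L^2(\Om\cap B_r(x)))}\les r^{1+q/2}\bigl((\ell/r)^\sigma+\Theta\bigr)Y_u^{1/2}.
\end{equation}
\end{Proposition}

Let $m(y)=1+|y-x|/r$ and $w=m^\kappa$, and define
\[
\|F\|_\KK=\sup_{y\in\R^3,\ 0<\rho\le\ell}m(y)^\kappa(\ell/\rho)^{\nu/2}\|F\|_{L^2(B_\rho(y))}.
\]
Since $q<\kappa$, summation over dyadic shells gives
\begin{equation}\label{pair}
|\ip fF|\les r^{q/2}[f]_{x,r}\|F\|_w .
\end{equation}

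\begin{Lemma}[Estimates for the dual fields]\label{L:kernel}
Let $z\in C_c^\infty(\Om\cap B_{Kr}(x))^3$ and $0<\tau\le\ell^2$. Put $F(\tau)=e^{-\tau A}Pz$, $Z(\tau)=AF(\tau)$, and $\Gamma=(\ell\vartheta(\ell))^{1/2}r^{1-q/2}\|\nabla z\|$. Then
\begin{gather}
\|z\|_\KK+\|Pz\|_\KK+\|F(\tau)\|_\KK\les\Gamma,\qquad\|Z(\tau)\|_\KK\les\tau^{-1}(\sqrt\tau/\ell)^\sigma\Gamma,\label{k1}\\
\|Z(\tau)\|_w\les\tau^{-1}(\sqrt\tau/r)^\sigma r\|\nabla z\|,\qquad\|F(\tau)\|_w\les\tau^{-1/2}\|z\|_{L^{6/5}},\qquad\|F(\tau)\|_\KK\les\ell\tau^{-1/2}\|z\|.\label{k2}
\end{gather}
\end{Lemma}

\begin{proof}
Fix $y\in\R^3$ and $0<\rho\le r$, write $m=m(y)$, and consider the weight of scale $\rho$
\[
W(\xi)=\frac{\omega(\rho)}{(mr)^\kappa}\,\frac{\omega(r+|\xi-x|)}{\omega(\rho+|\xi-y|)} .
\]
We have $W\approx1$ on $B_\rho(y)$, and $W\approx m^{-\kappa}\omega(\rho)/\omega(\rho+|\xi-y|)$ on $B_{Kr}(x)$. We claim that
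\begin{equation}\label{zW}
\|z\|_W^2+\rho^2\|\nabla z\|_W^2\les m^{-2\kappa}\rho\vartheta(\rho)\,r^{2-q}\|\nabla z\|^2 .
\end{equation}
If $m\ge4K$, then $W\les m^{-2\kappa}\omega(\rho)r^{-\kappa}\le m^{-2\kappa}\rho\vartheta(\rho)r^{-q}$ on the support of $z$, and \eqref{zW} follows from $\|z\|\les r\|\nabla z\|$. If $m\le4K$, we use $\|z\|_{L^2(B_t(y))}\les t\|\nabla z\|$ on dyadic shells about $y$. The left side of \eqref{zW} is then at most a constant times
\[
\|\nabla z\|^2\sum_{t=2^j\rho\les r,\ j\ge0}t^2\frac{\omega(\rho)}{\omega(t)}\les\rho\vartheta(\rho)\,r^{2-q}\|\nabla z\|^2 .
\]
The last step uses $\kappa_0<q\le2$ and $q<\kappa$. This proves \eqref{zW}.

For $\rho\le\ell$ we have $\rho\vartheta(\rho)\le(\rho/\ell)^{\kappa_0}\ell\vartheta(\ell)$. So the right side of \eqref{zW} is at most $m^{-2\kappa}(\rho/\ell)^{\kappa_0}\Gamma^2$. With Lemma~\ref{L:P}, this bounds $\|z\|_\KK$ and $\|Pz\|_\KK$. For $\sqrt\tau\le\rho\le\ell$, Lemma~\ref{L:sg} gives
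\begin{align*}
\|F\|_{L^2(B_\rho(y))}+\sqrt\tau\|\nabla F\|_{L^2(B_\rho(y))}&\les m^{-\kappa}(\rho/\ell)^{\nu/2}\Gamma,\\
\|Z\|_{L^2(B_\rho(y))}+\sqrt\tau\|\nabla Z\|_{L^2(B_\rho(y))}&\les\tau^{-1}(\sqrt\tau/\ell)^\sigma m^{-\kappa}(\rho/\ell)^{\nu/2}\Gamma,
\end{align*}
because $(\sqrt\tau/\rho)^\sigma(\rho/\ell)^{\kappa_0/2}=(\sqrt\tau/\ell)^\sigma(\rho/\ell)^{\nu/2}$. For $\rho<\sqrt\tau$, use these bounds at radius $\sqrt\tau$ together with the Sobolev inequality. This gains the factor $\rho/\sqrt\tau\le(\rho/\sqrt\tau)^{\nu/2}$, and \eqref{k1} follows.

The weights $W_R=w\,(1+|\xi-x|/R)^{-\kappa}$, $R\ge r$, have scale $r$. They are comparable to $1$ on $B_{Kr}(x)$ and increase to $w$. So \eqref{sg2} gives the first bound in \eqref{k2}. By \eqref{sg1} and the Sobolev inequality, $\|e^{-\tau A}Pf\|_{L^6(B_{Kr}(x))}\les\tau^{-1/2}\|f\|_{1/W_R}$, and duality gives the second. Finally, \eqref{sg1} for the weight $W$ above with $\rho=r$ gives $\|F\|_{L^6(B_r(y))}\les m^{-\kappa}\tau^{-1/2}\|z\|$, which implies the third.
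\end{proof}

Let $S_0=B_r(x)$ and $S_j=B_{2^jr}(x)\setminus B_{2^{j-1}r}(x)$ for $j\ge1$. With norms taken in $L^2(B_{2^{j+1}r}(x))$, put
\[
X_j[b]=\bigl(\ell^{-1}\|b\|\bigr)^\epsilon\bigl(\|\nabla b\|+\ell^{-1}\|b\|\bigr)^{1-\epsilon},\qquad
n(t)=\sum_{j\ge0}2^{-j\kappa}\|\nabla u(t)\|_{L^2(S_j)}X_j[b(t)] .
\]
The next lemma is a form of the classical trace inequality for Morrey measures.

\begin{Lemma}[Estimate for the convective term]\label{L:tri}
We have
\begin{equation}\label{trace}
\bigl\||b|\,|F|\bigr\|_{L^2(S_j)}\les2^{-j\kappa}\ell^{-1/2}\|F\|_\KK\,X_j[b].
\end{equation}
Consequently,
\begin{equation}\label{tri}
\int|N(t)|\,|F|\les\ell^{-1/2}\|F\|_\KK\,n(t),\qquad\ell^{2-2/s}\|n\|_{L^s(I)}\les r^qY_u^{1/2}Y_b^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $0<\delta\le\ell$, and let $b_k$ be the piecewise constant function given by the averages of $b$ on a nested grid of cubes of side $\delta_k=2^{-k-1}\delta$. A cube of the $k$-th grid that meets $S_j$ lies in $B_{2^{j+1}r}(x)$. On it, $F$ has $L^2$ norm $\les M(\delta_k/\ell)^{\nu/2}$, where $M=2^{-j\kappa}\|F\|_\KK$. By the Cauchy--Schwarz and Poincar\'e inequalities on each cube,
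\[
\bigl\||b_0||F|\bigr\|_{L^2(S_j)}\les M(\delta/\ell)^{\nu/2}\delta^{-3/2}\|b\|,\qquad
\bigl\||b_{k+1}-b_k||F|\bigr\|_{L^2(S_j)}\les M(\delta_k/\ell)^{\nu/2}\delta_k^{-1/2}\|\nabla b\| .
\]
The series converges since $\nu>1$, and $b_k\to b$ almost everywhere. So the left side of \eqref{trace} is
\[
\les M\ell^{-1/2}(\delta/\ell)^\epsilon\bigl(\|\nabla b\|+\delta^{-1}\|b\|\bigr).
\]
The choice $\delta=\|b\|/(\|\nabla b\|+\ell^{-1}\|b\|)$ gives \eqref{trace}, and summing in $j$ gives the first bound in \eqref{tri}.

For the second, apply H\"older's inequality in time. The three factors in the $j$-th term of $n$ lie in $L^2(I)$, $L^\infty(I)$ and $L^{2/(1-\epsilon)}(I)$. This term therefore has $L^{2/(2-\epsilon)}(I)$ norm $\les2^{-j(\kappa-q)}\ell^{-\epsilon}r^qY_u^{1/2}Y_b^{1/2}$. We sum in $j$ and use $s\le2/(2-\epsilon)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:p}]
We may assume that $B=B_r(x)$ meets $\Om$. Let $D=D_B$ and $z\in C_c^\infty(D)^3$. We have $F(\tau)=Pz-\int_0^\tau Z$, and all the resulting integrals in \eqref{Duh} converge absolutely by \eqref{pair} and the two lemmas. By Fubini's theorem, $\ip{u(t)}z$ is absolutely continuous on $I$, and we may differentiate \eqref{Duh}. Comparing with the momentum equation gives, for a.e.\ $t\in I$, the pressure formula
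\begin{equation}\label{formula}
\ip{p(t)}{\nabla\cdot z}=\ip{\nabla u(t)}{\nabla z}+\ip{N(t)}{z-Pz}-\ip{u(t_1)}{Z(t-t_1)}+\int_{t_1}^t\ip{N(t')}{Z(t-t')}\,dt' .
\end{equation}
Put $k(\tau)=\tau^{-1}(\sqrt\tau/\ell)^\sigma$ on $(0,\ell^2)$, and extend $k$ and $n|_I$ by zero. By weak continuity, $[u(t_1)]^2_{x,r}\le Y_u$. So the right side of \eqref{formula} is at most a constant times $\|\nabla z\|$ times
\begin{equation}\label{major}
\|\nabla u(t)\|_{L^2(KB)}+r^{1+q/2}(\ell/r)^\sigma k(t-t_1)Y_u^{1/2}+\vartheta(\ell)^{1/2}r^{1-q/2}\,(n+k*n)(t).
\end{equation}
Using a countable dense set of fields $z$, we see that for a.e.\ $t$ this bounds $\ip{p(t)}{\nabla\cdot z}$ for all $z\in H^1_0(D)^3$. Let $\bar p(t)$ be the mean of $p(t)$ over $D$ and take $z=\Bog_B(p(t)-\bar p(t))$. Then $\|p(t)-\bar p(t)\|_{L^2(D)}$ is bounded by a constant times \eqref{major}. Since $\|k\|_{L^1}\les1$ and $\ell^{2-2/s}\|k\|_{L^s}\les1$, Young's inequality and \eqref{tri} give \eqref{pest}.
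\end{proof}

\section{A priori bound}\label{S:ap}

Call $t_1$ a \emph{good time} if $t_1=0$, or if $t_1$ is a Lebesgue point of $t\mapsto u(t)\in L^2(B_R)$ for every $R$. Almost every time is good. Let $t_1$ be good, $t>t_1$, and $0\le\phi\in C_c^\infty(\R^3)$. Then \eqref{LEI} and weak continuity give, for any $b$-solution,
\begin{equation}\label{LEI2}
\int|u(t)|^2\phi+2\int_{t_1}^t\!\int|\nabla u|^2\phi\le\int|u(t_1)|^2\phi+\int_{t_1}^t\!\int\Bigl(|u|^2\Delta\phi+(|u|^2b+2pu)\cdot\nabla\phi\Bigr).
\end{equation}

\begin{Proposition}\label{P:en}
There are $c_*\in(0,1)$ and $C_*\ge1$ with the following property. Let $u$ be a $b$-solution, $t_1$ a good time, $r\ge1$, and $I=(t_1,t_1+\ell^2)$. If $\ell^2\le c_*r^2$ and $\Theta\le c_*$, with $\Theta$ as in \eqref{Theta}, then
\[
Y_u(x,r,I)\le C_*[u(t_1)]_{x,r}^2 .
\]
\end{Proposition}

\begin{proof}
Let $\rho\ge r$, and use \eqref{LEI2} with a standard cut-off $\phi$ between $B_\rho(x)$ and $B=B_{2\rho}(x)$. The term with $\Delta\phi$ is $\les(\ell/\rho)^2\rho^qY_u$.

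Since $\int b\cdot\nabla\phi=0$, we may subtract from $|u|^2$ its mean over $B$. The Sobolev--Poincar\'e inequality on $B$ then gives
\[
\Bigl|\int|u|^2b\cdot\nabla\phi\Bigr|\les\rho^{-1}\|u\|_{L^2(B)}\|\nabla u\|_{L^2(B)}\|b\|_{L^3(B)} .
\]
Here $\|b\|_{L^3(B)}\les\ell^{1/2}(\|\nabla b\|_{L^2(B)}+\ell^{-1}\|b\|_{L^2(B)})$. So the time integral of the cubic term is
\[
\les\ell^{1/2}\rho^{q/2-1}Y_b^{1/2}\rho^qY_u\le\Theta\rho^qY_u,
\]
where we used $q\le2$ and $\ell\le\rho$.

Since $\int u\cdot\nabla\phi=0$, we may replace $p$ by $p-\bar p$. Apply Proposition~\ref{P:p} at radius $2\rho$, and note that $Y_u$ and $\Theta$ do not increase with the radius. The pressure term is then $\les((\ell/\rho)^\sigma+\Theta)\rho^qY_u$.

Dividing by $\rho^q$ and taking the supremum over $\rho\ge r$, we obtain
\[
Y_u\les[u(t_1)]_{x,r}^2+\bigl((\ell/r)^\sigma+\Theta\bigr)Y_u .
\]
As $Y_u$ is finite, the last term can be absorbed when $c_*$ is small.
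\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ap}]
Take $b=u$, $x=0$, and $a=[u_0]_r^2$. If $c\le c_*$, then \eqref{adm} gives $r\ge1$, $T\le c_*r^2$, and
\begin{equation}\label{adm2}
\vartheta(\sqrt T)\,a\le c^{(q-1)/2}.
\end{equation}
Since $\vartheta(\ell)\to0$ as $\ell\to0$ and $Y_u(r,T)<\infty$, we have $\Theta\le c_*$ on all sufficiently short subintervals of $(0,T)$. By Proposition~\ref{P:en}, the number $T^*=\sup\{T'\le T:Y_u(r,T')\le C_*a\}$ is positive, and $Y_u(r,T^*)\le C_*a$.

Suppose $T^*<T$. Choose a good time $t_1<T^*$ and a time $T'\in(T^*,T)$, both close to $T^*$. Proposition~\ref{P:en} on $(t_1,T')$ gives $Y_u(r,T')\le(1+C_*)C_*a$. By \eqref{adm2}, if $c$ is small, then $\Theta\le c_*$ on all of $(0,T')$. A second application of the proposition gives $Y_u(r,T')\le C_*a$, a contradiction.
\end{proof}

\section{Stability}\label{S:st}

In this section and the next, $L^m_\loc$ stands for $L^m_\loc(\R^3\times[0,\infty))$.

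\begin{Lemma}\label{L:comp}
Let $u_n$ be $b_n$-solutions with data $u_{0,n}$. Assume that $Y_{u_n}(1,T)+Y_{b_n}(1,T)$ is bounded in $n$ for every $T$, and that $u_{0,n}\to u_0$ in $L^2(B_R)$ for every $R$. Then a subsequence of $u_n$ converges in $L^3_\loc$ to some $u$. If, along this subsequence, $b_n\to b$ in $L^2_\loc$, then $u$ is a $b$-solution with datum $u_0$.
\end{Lemma}

\begin{proof}
Normalize $p_n$ to have mean zero on a fixed ball in $\Om$. By Proposition~\ref{P:p}, $p_n$ is bounded in $L^s(0,T;L^2(\Om\cap B_R))$ for all $T,R$. Also $b_n\otimes u_n$ is bounded in $L^{4/3}(0,T;L^2(B_R))$, and $s<4/3$. So $\partial_tu_n$ is bounded in $L^s(0,T;H^{-1}(\Om\cap B_R))$.

Apply the Aubin--Lions lemma to cut-offs of $u_n$, and then the Arzel\`a--Ascoli theorem. Along a subsequence, $u_n\to u$ in $L^2_\loc$, the limit $u$ is weakly continuous, and $u_n(t)\rightharpoonup u(t)$ in $L^2(B_R)$ for every $t$. By interpolation, $u_n\to u$ in $L^3_\loc$ and in $L^{s'}(0,T;L^2(B_R))$, where $1/s+1/s'=1$. We may also assume $\nabla u_n\rightharpoonup\nabla u$ in $L^2_\loc$ and $p_n\rightharpoonup p$ in $L^s(0,T;L^2(\Om\cap B_R))$. If $b_n\to b$ in $L^2_\loc$, then also in $L^3_\loc$. These convergences give conditions (1)--(4).

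For (5), fix $t_1<t$ and $z$. Take $x=0$, $\ell^2=t-t_1$, and $r\ge\max\{1,\ell\}$ so large that $B_r$ contains the support of $z$. The term with $u_n(t_1)$ converges, since $u_n(t_1)$ is bounded in $L^2(1/w)$ and $F(t-t_1)\in L^2(w)$. In the time integral, $\|F(t-t')\|_\KK$ is bounded by \eqref{k1}. By \eqref{trace}, the shells $S_j$ with $j>J$ contribute $O(2^{-(\kappa-q)J})$, uniformly in $n$. On each remaining shell, \eqref{trace} and H\"older's inequality show that $|b_n-b||F|\to0$ in $L^2(S_j\times I)$. Together with the weak convergence of $\nabla u_n$, this gives \eqref{Duh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:st}]
Given $T\ge1$, choose $r$ so large that \eqref{adm} holds for $u_0$ with strict upper inequality. It then holds for $u_{0,n}$ when $n$ is large. By Theorem~\ref{T:ap}, $Y_{u_n}(1,T)\le r^qY_{u_n}(r,T)$ is bounded in $n$. Apply Lemma~\ref{L:comp} with $b_n=u_n$.
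\end{proof}

\section{Existence}\label{S:ex}

We prove Theorems~\ref{T:ex} and~\ref{T:ss} together, using a regularization that commutes with scaling. The datum in Theorem~\ref{T:ss} satisfies $\int_{B_R}|u_0|^2=O(R)$, so it lies in $\mathring M^q$ for every admissible $q$. For Theorem~\ref{T:ex} we put $G=\{1\}$. Write $v_\lambda(x,t)=\lambda v(\lambda x,\lambda^2t)$.

\begin{proof}[Proof of Theorems~\ref{T:ex} and~\ref{T:ss}]
\emph{Step 1. Approximation of the datum.} Fix $\zeta\in C_c^\infty(B_2)$ with $\zeta=1$ on $B_1$, and set $\zeta_R=\zeta(\cdot/R)$. For large $R$ let $z_R=\Bog_{B_{2R}}(\nabla\zeta_R\cdot u_0)$. Then $\zeta_Ru_0-z_R\in H$ and $\|\nabla z_R\|^2=o(R^{q-2})$. Since $q\le2$,
\[
\|z_R\|_{L^2(B_\rho)}^2\les\min\{\rho,R\}^2\|\nabla z_R\|^2\le o(1)\rho^q ,
\]
uniformly in $\rho$. Also $[(1-\zeta_R)u_0]_1\to0$. As $V$ is dense in $H$, there are $u_{0,n}\in V$ with $[u_{0,n}-u_0]_1\to0$.

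\smallskip
\emph{Step 2. The regularized drift.} For a divergence-free field $v$ on $\R^3$, let $\mathcal T_Rv=\zeta_Rv-\Bog^R(\nabla\zeta_R\cdot v)$. Here $\Bog^R$ is the rescaling to $B_{2R}\setminus\overline{B_R}$ of a fixed Bogovskii operator on $B_2\setminus\overline{B_1}$. Let $\chi_\delta$ be a standard mollifier supported in $B_\delta$. For $0<\varepsilon<1$ define
\[
(J_\varepsilon v)(t)=\chi_{\varepsilon\sqrt t}*\mathcal T_{\sqrt t/\varepsilon}\,v(t).
\]
If $v$ is a drift, then $J_\varepsilon v$ is divergence-free and bounded on $\R^3\times[t_1,T]$ for $0<t_1<T$. Moreover $J_\varepsilon(v_\lambda)=(J_\varepsilon v)_\lambda$.

If $R\ge2\rho$, then $\mathcal T_Rv=v$ on $B_{2\rho}$. If $R<2\rho$, then $R^{-1}\|v\|_{L^2(B_{2R})}\les\|\nabla v\|_{L^2(B_{4\rho})}+\rho^{-1}\|v\|_{L^2(B_{4\rho})}$ by the Sobolev inequality. It follows that
\begin{equation}\label{J}
Y_{J_\varepsilon v}(r,T)\le C_JY_v(r,T),\qquad T\le r^2,
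\end{equation}
with $C_J$ independent of $\varepsilon$. Suppose $v_n\to v$ in $L^2_\loc$ with $Y_{v_n}(1,T)$ bounded for every $T$. Then $J_\varepsilon v_n\to J_\varepsilon v$ in $L^2_\loc$, and $J_{\varepsilon_n}v_n\to v$ in $L^2_\loc$ if $\varepsilon_n\to0$. This is clear for $t\ge t_1>0$, and by \eqref{J} the times $t<t_1$ contribute $O(t_1)$ to the squared norms.

Let $\mathcal S$ be the set of divergence-free $v\in L^2_\loc$ such that $v_\lambda=v$ for $\lambda\in G$ and
\[
Y_v(r,T)\le C_*[u_0]_r^2\qquad\text{for all $(r,T)$ satisfying \eqref{adm}}.
\]
This set is convex and closed in $L^2_\loc$, and it contains $0$. By \eqref{adm2} and \eqref{J}, we may decrease $c$ so that, for $v\in\mathcal S$ and all such $(r,T)$, the drift $J_\varepsilon v$ has $\Theta\le c_*$ on $(0,T)$.

\smallskip
\emph{Step 3. The linear problem.} Fix $v\in\mathcal S$ and put $b=J_\varepsilon v$. We show that there is exactly one $b$-solution $u$ with datum $u_0$, and that $u\in\mathcal S$.

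The drift $b_n=b1_{\{t>1/n\}}$ is bounded on finite time intervals. So the problem $\partial_tu_n+Au_n+P(b_n\cdot\nabla u_n)=0$, $u_n(0)=u_{0,n}$, has a solution in $H^1(0,T;H)\cap L^2(0,T;D(A))$ for every $T$. By Lemma~\ref{L:geo}(ii), it has a pressure in $L^2(0,T;L^2(\Om\cap B_R))$ for all $R$. Duhamel's formula gives (5), and testing with $\phi u_n$ gives (4) with equality. Thus $u_n$ is a $b_n$-solution. Proposition~\ref{P:en} gives $Y_{u_n}(r,T)\le C_*[u_{0,n}]_r^2$ for all $(r,T)$ satisfying \eqref{adm}. By Lemma~\ref{L:comp}, a subsequence converges to a $b$-solution $u$, which satisfies the bounds in the definition of $\mathcal S$.

Let $(\tilde u,\tilde p)$ be the difference of two $b$-solutions with datum $u_0$. It satisfies (1), (2), (3) and (5) with zero datum. By Proposition~\ref{P:p}, after subtracting a function of time, $\tilde p\in L^s(0,T;L^2(\Om\cap B_R))$. Also $b\cdot\nabla\tilde u$ is locally square integrable away from $t=0$. Mollify the equation in time, and test it with $\phi$ times the mollified velocity, where $\phi$ is supported in $t>0$. The mollified velocities converge in $L^2_tH^1_x$ and in $L^{s'}_tL^2_x$ on the support of $\phi$. In the limit we obtain (4) with equality for such $\phi$. Since $\tilde u(t)\to0$ strongly in $L^2(B_R)$ as $t\to0$, (4) holds for all $\phi$. Proposition~\ref{P:en} now gives $\tilde u=0$.

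For $\lambda\in G$, the field $u_\lambda$ is a $b$-solution in $\Om$ with datum $u_0$, because $b_\lambda=b$. By uniqueness $u_\lambda=u$, so $u\in\mathcal S$.

\smallskip
\emph{Step 4. The fixed point and the limit.} By Lemma~\ref{L:comp}, the map $v\mapsto u$ from $\mathcal S$ to $\mathcal S$ has relatively compact image in $L^2_\loc$. It is continuous by Step~2, Lemma~\ref{L:comp} and uniqueness. The Schauder--Tychonoff theorem gives $u^\varepsilon\in\mathcal S$ that is a $J_\varepsilon u^\varepsilon$-solution with datum $u_0$.

By Lemma~\ref{L:comp}, $u^\varepsilon\to u$ in $L^2_\loc$ along a sequence $\varepsilon\to0$. Then $J_\varepsilon u^\varepsilon\to u$ by Step~2, and the same lemma shows that $u$ is a local energy solution. As $\mathcal S$ is closed, $u_\lambda=u$ for $\lambda\in G$.
\end{proof}

\section{Eventual regularity}\label{S:ev}

Let $u$ be as in Theorem~\ref{T:ev}. Then $[u_0]_R^2=o(R^{1-q})$, so \eqref{adm} holds with $r=R$ and $T=cR^2$ for large $R$. Theorem~\ref{T:ap} gives
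\begin{equation}\label{oR}
E_u\bigl(0,R,(0,cR^2)\bigr)=o(R),\qquad R\to\infty .
\end{equation}
In particular $u$ is a local energy solution for every admissible exponent. For the rest of the paper we take new exponents, depending only on $L$, with $1<\kappa_0<q<\kappa<\kappa_1$ and $q\le2$. The constants in Sections~\ref{S:lin}--\ref{S:ap} then depend only on $L$, so they are the same for all dilates of $\Om$. Rescaling Proposition~\ref{P:en} from $r=1$, we find that for every $r>0$ and every interval $I$ beginning at a good time $t_1$,
\begin{equation}\label{resc}
|I|\le c_*r^2\ \text{ and }\ r^{q-1}Y_u(x,r,I)\le c_*^2\quad\Longrightarrow\quad Y_u(x,r,I)\le C_*[u(t_1)]_{x,r}^2 .
\end{equation}
Put $c_0=c_*/2$ and $\gamma=(q-1)/2$. For fixed $(x,t)$ and $c_0r^2\le t$, consider the scale invariant quantity
\[
\EE(r)=r^{q-1}Y_u\bigl(x,r,(t-c_0r^2,t)\bigr).
\]

\begin{Lemma}\label{L:dec}
There are $\theta\in(0,\frac12)$ and $\epsilon_1>0$, depending only on $L$, such that $\EE(r)\le\epsilon_1$ implies $\EE(\theta r)\le\theta^\gamma\EE(r)$.
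\end{Lemma}

\begin{proof}
By scaling, take $r=1$, and write $\EE=\EE(1)$. Use the notation of Section~\ref{S:p} with $b=u$, $t_1=t-c_0$ and $\ell^2=c_0$. The function
\[
g(t')=\int_{t_1}^{t'}(t'-t'')^{-1/2}n(t'')\,dt''
\]
has integral $\les\EE$ over $I$, by \eqref{tri}. So there is a good time $t_2\in(t-2c_0\theta^2,t-c_0\theta^2)$ with $g(t_2)\les\theta^{-2}\EE$. Note that $t_2-t_1\ge c_0/2$.

Let $\rho\le1$ and $z\in C_c^\infty(\Om\cap B_\rho(x))^3$, so that $\|z\|_{L^{6/5}}\les\rho\|z\|$. Insert $z$ in \eqref{Duh} between $t_1$ and $t_2$. By \eqref{pair}, \eqref{tri} and the last two bounds in \eqref{k2},
\[
\|u(t_2)\|_{L^2(B_\rho(x))}\les\rho\,\EE^{1/2}+\theta^{-2}\EE,\qquad\rho\le1 .
\]
For $\rho\ge1$ we have $\|u(t_2)\|_{L^2(B_\rho(x))}^2\le\rho^q\EE$. Since $q\le2$, it follows that $[u(t_2)]_{x,\theta}^2\les\EE+\theta^{-6}\EE^2$.

The interval $(t_2,t)$ has length at most $c_*\theta^2$, and $\theta^{q-1}Y_u(x,\theta,(t_2,t))\le\theta^{-1}\EE$. If $\epsilon_1\le c_*^2\theta$, then \eqref{resc} applies at radius $\theta$ and gives
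\[
\EE(\theta)\le C\theta^{q-1}(1+\theta^{-6}\epsilon_1)\,\EE .
\]
Choose $\theta$ with $2C\theta^{q-1}\le\theta^\gamma$, and then $\epsilon_1\le\min\{\theta^6,c_*^2\theta\}$.
\end{proof}

We also use Vasseur's interior criterion \cite[Theorem~1]{Va}. For each $s>1$ there is $\epsilon_s>0$ such that a suitable weak solution in $B_1\times(-1,1)$ with
\[
E_u(0,1,(-1,1))+\|p\|_{L^s(-1,1;L^1(B_1))}^2\le\epsilon_s
\]
satisfies $|u|\le1$ in $B_{1/2}\times(-\frac12,1)$.

\begin{proof}[Proof of Theorem~\ref{T:ev}]
Let $t\ge\epsilon_0|x|^2+M$ and $r_0=\sqrt{t/c_0}$. For $\rho\ge r_0$, the set $B_\rho(x)\times(0,t)$ lies in $B_R\times(0,cR^2)$, where $R=C'\rho$ and $C'$ does not depend on $(x,t)$ or $M$. By \eqref{oR},
\[
\EE(r_0)\le\sup_{\rho\ge r_0}\rho^{-1}E_u(x,\rho,(0,t))
\]
is as small as we wish when $M$ is large. Iterating Lemma~\ref{L:dec}, we obtain
\begin{equation}\label{iter}
\EE(r)\les(r/r_0)^\gamma\EE(r_0),\qquad0<r\le r_0 .
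\end{equation}
The choice $r=\rho/\sqrt{c_0}$ gives \eqref{ev1}.

Now let $x\in\Om$ and $r=\min\{d(x),\sqrt t\}$, and rescale so that $r=1$. By \eqref{iter} and Proposition~\ref{P:p}, the energy of $u$ and the $L^s_tL^2_x$ norm of $p-\bar p$ on $B_1(x)\times(t-c_0,t)$ are small. Vasseur's criterion bounds $u$ by a constant on a smaller cylinder of fixed size with the same top center. Serrin's interior estimates for bounded solutions \cite[Chapter~13]{RRS} then bound all spatial derivatives of $u$ on a still smaller one. Interpolating between the bound on $\nabla u(t)$ and the bound $\|u(t)\|_{L^2(B_1(x))}^2\le\EE(1)$, we get $|u(x,t)|\les\EE(1)^{1/5}$. In the original variables this reads $|u(x,t)|\les r^{-1}(r/\sqrt t)^{\gamma/5}$, which is \eqref{ev2}.
\end{proof}

\end{document}
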